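\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=26mm,vmargin=28mm]{geometry}

\newcommand\HH{\mathscr H}
\newcommand\cH{\mathcal H}
\newcommand\sH{\mathsf H}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\sA{\mathscr A}
\newcommand\sB{\mathscr B}
\newcommand\fS{\mathfrak S}
\newcommand\bw{\mathbf w}
\newcommand\bd{\mathbf d}
\newcommand\bt{\mathbf t}
\newcommand\hq{\hat q}
\newcommand\nU{\mathsf u}
\newcommand\nV{\mathsf v}
\newcommand\lam{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\cut{cut}
\DeclareMathOperator\lev{lev}
\DeclareMathOperator\cha{char}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
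\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

\title[Decomposition numbers of type $D$ in positive characteristic]
{Decomposition numbers of Hecke algebras of type $D$ at a primitive $2\ell$th root of unity in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell>1$. At a primitive $2\ell$th root of unity, the simple modules of the Hecke algebra of type $B_{2n}$ which split on restriction to type $D_{2n}$ are labelled by the $\ell$-restricted partitions $\mu$ of $n$. Lin and Hu asked how the type $D$ decomposition numbers $[S_+^{(\lam,\lam)}:D_\pm^{\iota(\mu)}]$ are connected with the type $A$ number $[S^\lam:D^\mu]$ and the type $B$ number $[S^{(\lam,\lam)}:D^{\iota(\mu)}]$. We prove that these numbers are independent, for every $\ell$ and in every positive characteristic prime to $2\ell$: the type $D$ numbers are not a function of the other two, and the three satisfy no polynomial identity. The proof computes all three numbers for an infinite family of pairs $(\lam,\mu)$, over every field, as dimensions of explicit commutative algebras and of their even and odd parts.
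\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $\ell>1$ and an algebraically closed field $F$ containing a primitive $2\ell$th root of unity $\xi$. Thus $\cha F$ is zero or a prime not dividing $2\ell$. We consider three Iwahori--Hecke algebras over $F$: the algebra $\cH_{\xi^2}(\fS_n)$ of type $A$, the algebra $\cH_\xi(B_{2n})$ in which $T_0^2=1$, and its subalgebra $\cH_\xi(D_{2n})$. The simple modules $D^\mu$ of the first are labelled by the $\ell$-restricted partitions of $n$. An embedding of crystals sends $\mu$ to a Kleshchev bipartition $\iota(\mu)$. The modules $D^{\iota(\mu)}$ are exactly the simple $\cH_\xi(B_{2n})$-modules whose restriction to $\cH_\xi(D_{2n})$ splits, say as $D_+^{\iota(\mu)}\oplus D_-^{\iota(\mu)}$; see \cite{Ge,LH}. For any partition $\lam$ of $n$, the generic Specht module of shape $(\lam,\lam)$ also splits, and its two summands reduce to modules $S_\pm^{(\lam,\lam)}$. Put
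$$
d_A:=[S^\lam:D^\mu],\qquad d_B:=[S^{(\lam,\lam)}:D^{\iota(\mu)}],\qquad d_\pm:=[S_+^{(\lam,\lam)}:D_\pm^{\iota(\mu)}].
$$
Clifford theory gives $d_++d_-=d_B$. The remaining information, up to the choice of labels $\pm$, is
$$\delta:=|d_+-d_-|.$$
We write $\bd(\lam,\mu):=(d_A,d_B,\delta)$.

Lin and Hu \cite[\S1]{LH} single out the numbers $d_\pm$ as a major open problem in type $D$. They suggest that the map $\iota$ points to a connection between $d_A$, $d_B$ and $d_\pm$. As a first step they realize the crystal of $\widehat{\mathfrak{sl}}_\ell$ on certain simple modules of the affine Hecke algebras with parameter $\xi$.

There are good reasons to expect a formula. In the separated case, where $1+q^i\neq0$ for all relevant $i$, Hu \cite{Hu} used twining characters to express the corresponding type $D$ numbers through type $A$ numbers. His result is an equality in the ground field, and it was extended to type $G(r,p,n)$ by Hu and Mathas \cite{HM}. Our case is not separated, and here a graded skew cellular structure is available \cite{HMR}. Moreover, taking traces of a diagram automorphism folds canonical bases in characteristic zero; see Lusztig \cite{Lu}, McNamara \cite{Mc} and Elias \cite{El}. All this suggests the folding formula
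\begin{equation}\label{fold}
\delta=d_A,\qquad\text{that is,}\qquad\{d_+,d_-\}=\bigl\{\tfrac12(d_B+d_A),\ \tfrac12(d_B-d_A)\bigr\}.
\end{equation}

In this paper we answer the question of Lin and Hu in positive characteristic. The formula \eqref{fold} is false there, and no other formula in $d_A$ and $d_B$ can replace it. More precisely, the Independence Theorem \ref{indep} proves the following for \emph{every} $\ell>1$ and \emph{every} $F$ of positive characteristic. There are pairs $(\lam,\mu)$ with the same $d_A$ and the same $d_B$ but different $\delta$. The triples $\bd(\lam,\mu)$ are Zariski dense in affine $3$-space. The ratios $\delta/d_A$ are dense in the positive real numbers. In addition, Corollary \ref{graded} shows that no formula valid in all characteristics exists even in terms of the graded decomposition numbers of types $A$ and $B$. Example \ref{large} shows that \eqref{fold} can fail when $\cha F$ does not divide the order of the Weyl group.

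These statements follow from an exact computation, valid over every $F$. For integers $r,s,k$ put $k_0:=\lfloor k/2\rfloor$, $k_1:=\lceil k/2\rceil$ and
\begin{equation}\label{algebras}
\begin{aligned}
\sA(r,s,k)&:=\frac{F[x,y]}{\bigl(x^s,\ y^r,\ (x+y)^k\bigr)},\\
\sB(r,s,k)&:=\frac{F[x,x',y,y']}{\bigl(x^s,\ x'^s,\ y^r,\ y'^r,\ (x+y)^{k_0}(x'+y')^{k_0}(x+y')^{k_1}(x'+y)^{k_1}\bigr)}.
\end{aligned}
\end{equation}
Let $\sB^\pm$ be the eigenspaces of the involution $x\leftrightarrow x'$, $y\leftrightarrow y'$. For $(r,s,k)$ in an explicit range, Theorem \ref{main} gives partitions $\lam,\mu$, independent of $F$, with
$$d_A=\dim\sA,\qquad d_B=\dim\sB,\qquad\{d_+,d_-\}=\{\dim\sB^+,\dim\sB^-\}.$$
The same holds for tensor products of these algebras. The algebras $\sA$ and $\sB$ degenerate at different primes, and this is the source of the independence.

The idea of detecting the characteristic by an Euler class on a small fibre is due to Williamson \cite{Wi}; for recent developments in type $A$ see \cite{Sp,GLTV}. It guided our choice of examples, although the proofs below use no geometry. The restriction technique of Section 3 comes from the theory of cuspidal systems \cite{Kl2,TW}. Ribbons attached to a large core appear in that theory in \cite{MNSS}.

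The paper is arranged as follows. Section 2 sets up twisted characters and seminormal modules. In Section 3 we prove that the crystal isomorphism of \cite{LH} commutes with extremal restriction, and deduce a product rule for the triples $\bd$. Section 4 studies one weight space of a module attached to a union of ribbons. Section 5 computes the decomposition numbers, and Section 6 proves the Independence Theorem.

\section{Preliminary}

Throughout, $m\in\{1,2\}$, $q:=\xi^{2/m}$ and $\zeta:=q^\ell=(-1)^{m-1}$. We treat both values of $m$ together, and call $(F,\xi,m)$ a \emph{setting}.

Let $\HH_n$ be the affine Hecke algebra with generators $T_1,\dots,T_{n-1},X_1^{\pm1},\dots,X_n^{\pm1}$, normalized by $(T_j-q)(T_j+1)=0$ and $T_jX_jT_j=qX_{j+1}$. Its quotient by $X_1^m-1$ is $\cH_q(\fS_n)$ if $m=1$, and is $\cH_q(B_n)$, with $T_0=X_1$, if $m=2$. Modules over $F$ are finite dimensional, and the eigenvalues of the $X_j$ on them are powers of $q$. We call these powers \emph{residues}. The \emph{level} of $q^j$ is the remainder of $j$ modulo $\ell$. The formal character of a module records the dimensions of the simultaneous generalized eigenspaces of the $X_j$. The formal characters of simple modules are linearly independent, and the formal character of an induced product $M\circ N$ is the shuffle product of those of $M$ and $N$; see \cite{GV,Kl}.

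Let $\tau$ be the automorphism $T_j\mapsto T_j$, $X_j\mapsto\zeta X_j$. A \emph{$\tau$-module} is a module $N$ with a linear map $\tau$ such that $\tau^m=1$ and $\tau(hv)=\tau(h)\tau(v)$. Its $(\pm1)$-eigenspaces are denoted $N^\pm$. Suppose $m=2$. A simple $\tau$-module is either $L\oplus L^\tau$ with $L\not\cong L^\tau$ simple, or a $\tau$-stable simple module $L$ with one of its two $\tau$-structures $L_+,L_-$. The fixed subalgebra of $\tau$ in $\cH_q(B_n)$ is $\cH_q(D_n)$, and $T_0$ is a unit with $\tau(T_0)=-T_0$. So $N\mapsto N^+$ is an equivalence from $\tau$-modules over $\cH_q(B_n)$ to $\cH_q(D_n)$-modules. Hence $d_\pm$ are the multiplicities in $S^{(\lam,\lam)}$ of the two $\tau$-structures on $D^{\iota(\mu)}$.

\begin{dfn}
A \emph{word} is a formal expression $\bw=i_1^{n_1}\cdots i_d^{n_d}$ with $0\le i_j<\ell$ and $n_j\ge0$. Its weight is $|\bw|:=\sum n_j\alpha_{i_j}$, an element of the root lattice $Q$ of $\widehat{\mathfrak{sl}}_\ell$. Put $n=m\sum n_j$, and cut $\{1,\dots,n\}$ into consecutive \emph{blocks} of sizes $mn_1,\dots,mn_d$. A residue sequence has \emph{type $\bw$} if its $j$th block contains each of the $m$ residues of level $i_j$ exactly $n_j$ times. Let $e_\bw$ be the projection onto the generalized eigenspaces of type $\bw$. Let $\fS_\bw$ be the Young subgroup of the blocks, and put $\sigma_\bw:=\sum_{w\in\fS_\bw}T_w$. For a module $N$, and for a $\tau$-module $N$ respectively, define
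$$N[\bw]:=\sigma_\bw e_\bw N,\qquad \chi_N(\bw):=\dim N[\bw]^+-\dim N[\bw]^-.$$
\end{dfn}

We use the symmetrizer formula \cite[\S5.5]{Ma}. For a Laurent polynomial $f$,
\begin{equation}\label{sym}
\sigma_\bw f\sigma_\bw=\Sym(f)\,\sigma_\bw,\qquad
\Sym(f):=\sum_{w\in\fS_\bw}w\Bigl(f\prod\frac{X_i-qX_j}{X_i-X_j}\Bigr),
\end{equation}
where the product is over $i<j$ in a common block. Here $\Sym(1)$ is the Poincar\'e polynomial $P_\bw$ of $\fS_\bw$. Put $g_\bw:=\prod X_i/(X_i-qX_j)$, over the same pairs. Then $\Sym(g_\bw)=1$ by the Vandermonde identity. As $\ell>1$, the operator $g_\bw$ is defined and invertible on $e_\bw N$. So $\epsilon_\bw:=\sigma_\bw g_\bw e_\bw$ is a $\tau$-invariant idempotent operator with image $N[\bw]$. In particular $N\mapsto N[\bw]$ is exact, it commutes with reduction of lattices, and $\chi_N$ is additive.

Let $B(\infty)$ be the crystal of $U_v(\widehat{\mathfrak{sl}}_\ell)^-$, with highest element $1$. We write $|b|\in Q$ for the negative of the weight of $b$. The next lemma collects the known results we need. It is due to Grojnowski and Vazirani \cite{G,GV} for $m=1$, and to Lin and Hu \cite[\S\S2, 4, 5]{LH} for $m=2$. Part (4) uses the modular branching rule \cite{Ar}.

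\begin{lem}\label{known}
\begin{enumerate}
\item There is a unique simple module $K(i^n)$ with residue sequences of type $i^n$. It is the induced product of one-dimensional $\HH_1$-modules, so $\dim K(i^n)[i^n]=1$.
\item There is a bijection $b\mapsto L_b$ from $B(\infty)$ to the set of $\tau$-stable simple modules, such that $L_{\tilde f_ib}$ is the head of $L_b\circ K(i^1)$.
\item Consider the summand of the restriction of $L_b$ on which the last $mn$ residues have type $i^n$. It is zero if $n>\eps_i(b)$, and it is $L_{\tilde e_i^nb}\boxtimes K(i^n)$ if $n=\eps_i(b)$.
\item If $b$ corresponds to the $\ell$-restricted partition $\mu$ in the crystal of highest weight $\Lambda_0$, then $L_b=D^\mu$ for $m=1$ and $L_b=D^{\iota(\mu)}$ for $m=2$.
\end{enumerate}
\end{lem}

Fix a $\tau$-structure on each $L_b$, and put $\chi_b:=\chi_{L_b}$.

\begin{lem}\label{increasing}
Let $\bw=0^{n_0}1^{n_1}\cdots(\ell-1)^{n_{\ell-1}}$ and $b(\bw):=\tilde f_{\ell-1}^{\,n_{\ell-1}}\cdots\tilde f_0^{\,n_0}1$. Then $L_{b(\bw)}$ is the only simple module $L$ with $L[\bw]\ne0$, and $\dim L_{b(\bw)}[\bw]=1$.
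\end{lem}

\begin{proof}
By Frobenius reciprocity, $L[\bw]\neq0$ if and only if $L$ is a quotient of $N=K(0^{n_0})\circ\cdots\circ K((\ell-1)^{n_{\ell-1}})$. The module $L_{b(\bw)}$ is such a quotient, and $\dim N[\bw]=1$ by the shuffle formula.
\end{proof}

We now recall the seminormal modules. Let $\hq$ be an indeterminate and $\cO:=F[\hq]_{(\hq-q)}$. For a skew diagram $\kappa$, let $\kappa^{(m)}$ be the disjoint union of $m$ copies of $\kappa$, numbered from $0$. The node in row $i$ and column $j$ of copy $h$ has \emph{eigenvalue} $\zeta^h\hq^{\,j-i}$. Its residue is the value of this at $\hq=q$. Each copy is partially ordered, increasing along rows and down columns. A \emph{tableau} is a listing $t=(t_1,\dots,t_n)$ of the nodes of $\kappa^{(m)}$ which is compatible with this order. For nodes $\nU,\nV$ with eigenvalues $u\ne v$, put
$$
\rho(\nU,\nV):=\begin{cases}(v-\hq u)(\hq v-u)/(v-u)^2,&\text{if }\lev\nU<\lev\nV,\\ (v-\hq u)/(v-u),&\text{if }\lev\nU=\lev\nV,\\ 1,&\text{if }\lev\nU>\lev\nV.\end{cases}
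$$
Let $V_\kappa$ be the space of $F(\hq)$-valued functions on tableaux. Writing $u_j$ for the eigenvalue of $t_j$, define
\begin{equation}\label{semi}
(X_jf)(t)=u_jf(t),\qquad (T_jf)(t)=\frac{(\hq-1)u_{j+1}}{u_{j+1}-u_j}f(t)+\rho(t_j,t_{j+1})f(s_jt),
\end{equation}
where the last term is omitted if $s_jt$ is not a tableau. The product $\rho(\nU,\nV)\rho(\nV,\nU)$ is always $(v-\hq u)(\hq v-u)/(v-u)^2$. So \eqref{semi} is the usual seminormal representation with parameter $\hq$ (see \cite{Ra}), up to rescaling the basis by products over pairs of nodes. Interchanging the copies of $\kappa$ makes $V_\kappa$ a $\tau$-module.

Let $S_\kappa$ be the reduction of a $\tau$-stable $\cO$-lattice in $V_\kappa$. Its composition factors as a $\tau$-module do not depend on the lattice. For a partition $\lam$, they are those of $S^\lam$ if $m=1$ and those of $S^{(\lam,\lam)}$ if $m=2$.

In a tableau of type $\bw$, the nodes of one block have equal levels, so no two of them are adjacent. Hence $\fS_\bw$ acts on these tableaux. We call its orbits the \emph{fillings of type $\bw$}. By \eqref{semi}, $V_\kappa[\bw]$ is the space of functions on fillings of type $\bw$. The map $\tau$ permutes the fillings, and the fixed ones correspond to the fillings of a single copy of $\kappa$. Therefore
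$$\chi_\kappa(\bw):=\chi_{S_\kappa}(\bw)=\#\{\text{fillings of $\kappa^{(1)}$ of type }\bw\}$$
does not depend on the setting. Let $\cK$ be the $\mathbb Q$-span of the functions $\chi_\kappa$. By additivity,
\begin{equation}\label{coords}
\chi_\kappa=\sum_b\,[S_\kappa:L_b]\,\chi_b\quad(m=1),\qquad
\chi_\kappa=\sum_b\bigl([S_\kappa:L_{b,+}]-[S_\kappa:L_{b,-}]\bigr)\chi_b\quad(m=2).
\end{equation}
We define $\bd(\kappa,b):=(d_A,d_B,\delta)$ as follows. The entries $d_A$ and $d_B$ are the multiplicities $[S_\kappa:L_b]$ for $m=1$ and $m=2$. The entry $\delta$ is the absolute value of the coefficient of $\chi_b$ in the second sum. This extends the notation $\bd(\lam,\mu)$.

\begin{lem}\label{triangular}
In every setting $\{\chi_b\}$ is a basis of $\cK$. There is a total order on $B(\infty)$ for which the transition matrix between the bases of any two settings is triangular.
\end{lem}

\begin{proof}
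For $b\in B(\infty)$ put $n_1=\eps_0(b)$, $n_2=\eps_1(\tilde e_0^{n_1}b)$, and so on, running cyclically through the levels until $1$ is reached. Order $B(\infty)$ lexicographically by these sequences, and put $\mathbf s(b):=\cdots1^{n_2}0^{n_1}$. By Lemma \ref{known}, $\chi_b(\mathbf s(b))=\pm1$ and $\chi_c(\mathbf s(b))=0$ for $c<b$. So the $\chi_b$ are linearly independent, and triangularity follows once we know that they span $\cK$.

By \eqref{coords} their span contains $\cK$. Let $m=1$. Every simple module factors through an Ariki--Koike algebra, and its class is a combination of classes of Specht modules \cite{DJM}. Each of these has the formal character of some $S_\kappa$: place the components of the multipartition far apart, on suitable diagonals. So the $\chi_b$ span $\cK$ when $m=1$. Comparing dimensions in each weight gives the case $m=2$.
\end{proof}

\section{Extremal restriction}

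In this section $\theta:Q\to\mathbb R$ is an injective homomorphism. For a multiset of residues or of nodes, $\theta$ denotes the sum of the $\theta(\alpha_i)$ over their levels $i$. A \emph{prefix} of a module $N$ is the multiset $\gamma$ of residues in an initial segment of a residue sequence of $N$. We write $\Res_\gamma N$ for the corresponding summand of the restriction to a maximal parabolic subalgebra. The next lemma is well known for quiver Hecke algebras; see \cite[Proposition 3.4]{TW}.

\begin{lem}\label{extremal}
A simple module $L$ has a unique prefix $\gamma$ at which $\theta$ is maximal. The module $\Res_\gamma L=L'\boxtimes L''$ is simple and determines $L$. Moreover $L$ is a quotient of $L'\circ L''$.
\end{lem}

\begin{proof}
Choose a maximal $\gamma$ and a simple submodule $L'\boxtimes L''$ of $\Res_\gamma L$. Then $L$ is a quotient of $L'\circ L''$. By maximality and injectivity, $\theta$ is positive on nonempty final segments of residue sequences of $L'$, and negative on nonempty initial segments of those of $L''$. By the shuffle formula, every prefix of $L'\circ L''$ other than $\gamma$ has smaller $\theta$, and $\Res_\gamma(L'\circ L'')=L'\boxtimes L''$. Thus $L$ is the only composition factor of $L'\circ L''$ on which $\Res_\gamma$ is nonzero.
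\end{proof}

If $L=L_b$, uniqueness shows that $\gamma$, $L'$ and $L''$ are $\tau$-stable. So $L'=L_{b'}$ and $L''=L_{b''}$. We obtain an injective map $\cut_\theta:b\mapsto(b',b'')$.

\begin{prop}\label{cut}
The map $\cut_\theta$ does not depend on the setting.
\end{prop}

\begin{proof}
Fix the weight $|b|$. For $\gamma\in Q$ and $\chi\in\cK$, let $r_\gamma\chi$ be the function $(\bw',\bw'')\mapsto\chi(\bw'\bw'')$ on pairs of words with $|\bw'|=\gamma$. We have $r_\gamma\chi_b=0$ if $\theta(\gamma)>\theta(|b'|)$, and $r_\gamma\chi_b=\pm\chi_{b'}\otimes\chi_{b''}$ if $\gamma=|b'|$. Since $\cut_\theta$ is injective, the subspace
$$\{\chi\mid r_{\gamma'}\chi=0\text{ whenever }\theta(\gamma')>\theta(\gamma)\}$$
is spanned by the $\chi_b$ with $\theta(|b'|)\le\theta(\gamma)$. These $b$ are the leading indices of the nonzero elements of the subspace. By Lemma \ref{triangular}, leading indices do not depend on the setting. Hence neither does $|b'|$.

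Put $I:=\{b\mid |b'|=\gamma\}$. Mark a second setting by tildes, and write $\tilde\chi_b=\sum_{c\le b}\Gamma_{bc}\chi_c$. For $b\in I$ let $\widetilde{\cut}_\theta(b)=(b_1,b_2)$. Applying $r_\gamma$ gives
$$\tilde\chi_{b_1}\otimes\tilde\chi_{b_2}=\sum_{c\in I,\ c\le b}\pm\Gamma_{bc}\,\chi_{c'}\otimes\chi_{c''}.$$
The coefficient of $\chi_{b_1}\otimes\chi_{b_2}$ on the left is $\Gamma_{b_1b_1}\Gamma_{b_2b_2}\neq0$. So $(b_1,b_2)=\cut_\theta(c)$ for some $c\in I$ with $c\le b$. The map $b\mapsto c$ is an injection of the finite set $I$ into itself which never increases an element. It is therefore the identity.
\end{proof}

An \emph{ideal} of a skew diagram is a subset closed under passing to smaller nodes. Triples are multiplied entrywise.

\begin{cor}\label{product}
Suppose that $\theta$, as a function on the ideals of $\kappa$, attains its maximum only at $\kappa'$. Put $\kappa''=\kappa\setminus\kappa'$. Let $b',b''$ be such that $\bd(\kappa',b')$ and $\bd(\kappa'',b'')$ have nonzero first entries. Then there is a unique $b$ with $\cut_\theta(b)=(b',b'')$, and
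$$\bd(\kappa,b)=\bd(\kappa',b')\,\bd(\kappa'',b'').$$
\end{cor}

\begin{proof}
In any setting, the residues of $\kappa'^{(m)}$ form the maximal prefix $\gamma$ of $S_\kappa$. Counting tableaux and fillings gives
$$[\Res_\gamma S_\kappa]=[S_{\kappa'}\boxtimes S_{\kappa''}],\qquad r_{|b'|}\chi_\kappa=\chi_{\kappa'}\otimes\chi_{\kappa''}.$$
By Lemma \ref{extremal}, $\Res_\gamma$ sends each composition factor of $S_\kappa$ to zero or to a simple module which determines it. For $m=1$ this gives the existence of $b$ and the formula for $d_A$. By Proposition \ref{cut} we also have $\cut_\theta(b)=(b',b'')$ for $m=2$. The first identity now gives the formula for $d_B$. The second, with \eqref{coords}, gives the formula for $\delta$.
\end{proof}

The hypothesis of the corollary consists of finitely many strict inequalities. When a non-injective $\theta$ satisfies it, we replace $\theta$ by a small injective perturbation, chosen independently of $F$.

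\section{Some ribbon modules}

\begin{dfn}
A \emph{ribbon of size $a\ge1$} is a skew diagram with $a$ rows of the following kind. The top row has one node and each other row has $\ell$ nodes. Consecutive rows share exactly one column. The first node of every row has level $0$.
\end{dfn}

The nodes of a ribbon lie on $(a-1)\ell+1$ consecutive diagonals, and the level strictly increases along the partial order. For a set $J$ of nodes, let $n_i(J)$ be the number of its nodes of level $i$. For $c>0$ put
$$\theta_c(J):=n_0(J)-c\,\bigl(n_0(J)-n_{\ell-1}(J)\bigr).$$
Thus $\theta_c=a-c$ on a ribbon of size $a$.

\begin{lem}\label{ideals}
On the ideals of a disjoint union of ribbons, $\theta_c$ is maximal exactly at those unions of whole ribbons which contain all ribbons of size $>c$ and none of size $<c$.
\end{lem}

\begin{proof}
Let $J$ be a nonempty proper ideal of a ribbon $Z$ of size $a$. Each node of level $\ell-1$ in $J$ joins two nodes of level $0$ in $J$. So $d=n_0(J)-n_{\ell-1}(J)\geq1$ is the number of components of a forest. If $d=1$ and $n_0(J)=a$ then $J=Z$. Hence $\theta_c(J)=n_0(J)-cd<a-c=\theta_c(Z)$.
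\end{proof}

For the rest of this section fix $a,r,s\ge1$ and $k\ge2$. Let $\kappa$ be a disjoint union of $s$ \emph{long} ribbons of size $a+k+1$ and $r$ \emph{short} ribbons of size $a$. Write $\kappa=\kappa_1\sqcup\kappa_2\sqcup\kappa_3$, where $\kappa_1$ consists of $s-1$ long ribbons, $\kappa_2$ of one long and one short ribbon, and $\kappa_3$ of $r-1$ short ribbons. For a union $J$ of ribbons put $\bw(J):=0^{n_0(J)}\cdots(\ell-1)^{n_{\ell-1}(J)}$. Define
$$\bw:=\bw(\kappa_1)\bw(\kappa_2)\bw(\kappa_3),\qquad\bw_0:=\bw(\text{long ribbons})\,\bw(\text{short ribbons}).$$
We call the three factors of $\bw$, and the two factors of $\bw_0$, their \emph{stages}.

\begin{lem}\label{special}
There is an element $b^\circ\in B(\infty)$, independent of the setting, such that $L_{b^\circ}$ is a composition factor of $S_\kappa$, $\dim L_{b^\circ}[\bw]=1$ and $L_{b^\circ}[\bw_0]=0$.
\end{lem}

\begin{proof}
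Let $\kappa_2'$ consist of two ribbons of sizes $a+k$ and $a+1$, so that $\bw(\kappa_2')=\bw(\kappa_2)$. Put $b_j:=b(\bw(\kappa_j))$. For any union $J$ of ribbons, $J^{(m)}$ has exactly one filling of type $\bw(J)$. So Lemma \ref{increasing} gives $\bd(\kappa_j,b_j)=\bd(\kappa_2',b_2)=(1,1,1)$.

Apply Corollary \ref{product} to $\kappa_2'\sqcup\kappa_3$ with $\theta_{a+1/2}$, and then to $\kappa^\circ:=\kappa_1\sqcup\kappa_2'\sqcup\kappa_3$ with $\theta_{a+k+1/2}$. This produces $b^\circ$ from $b_1,b_2,b_3$, with $\bd(\kappa^\circ,b^\circ)=(1,1,1)$. By construction, $L_{b^\circ}$ restricts in two steps to $L_{b_1}\boxtimes L_{b_2}\boxtimes L_{b_3}$. Hence $\dim L_{b^\circ}[\bw]=1$.

The value of $\theta_{a+k+1/2}$ on the first stage of $\bw_0$ exceeds its maximum on the ideals of $\kappa^\circ$. So $S_{\kappa^\circ}[\bw_0]=0$, and $L_{b^\circ}[\bw_0]=0$. Finally $L_{b^\circ}$ is a quotient of $L_{b_1}\circ L_{b_2}\circ L_{b_3}$. This is a subquotient of $S_{\kappa_1}\circ S_{\kappa_2}\circ S_{\kappa_3}$, which has the same formal character as $S_\kappa$.
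\end{proof}

The \emph{sign} $\eps_Z\in\{1,\zeta\}$ of a ribbon $Z$ of $\kappa^{(m)}$ is the residue of its bottom left node. Ribbons of equal size and sign form a \emph{class}. There are $2m$ classes, and a class $C$ has $n_C=s$ or $n_C=r$ members. In a union of whole ribbons, the number of ribbons of sign $\eps$ is the number of nodes of residue $\eps$ minus the number of nodes of residue $\eps q^{-1}$.

Combine this with Lemma \ref{ideals} for $c=a+k+1$ and $c=a$. We find that there is a single filling $t_0$ of type $\bw_0$, and that the fillings of type $\bw$ are as follows. One ribbon $t_C$ is \emph{chosen} in each class $C$. The unchosen long ribbons form the first stage, the chosen ribbons form the second, and the unchosen short ribbons form the third. So the set of these fillings is $\Omega=\prod_CC$.

We now deform $V_\kappa$, using one indeterminate $z_Z$ for each ribbon $Z$ of $\kappa^{(m)}$. Let $R$ be the localization of $F[\hq,z_Z]$ at the maximal ideal $\mathfrak m=(\hq-q,\ z_Z-\eps_Z)$. It is a unique factorization domain. Give the nodes of $Z$ the eigenvalues $z_Z,z_Z\hq,z_Z\hq^2,\dots$, starting from the bottom left. Then \eqref{semi} defines a module $V$ over the fraction field of $R$, which specializes to $V_\kappa$ along a surjection $R\to\cO$.

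Let $\sH$ be the $R$-algebra of operators on $V$ generated by the $T_j$ and $X_j^{\pm1}$. Let $\Lambda\subset V$ be the $R$-algebra of functions generated by the eigenvalue functions $X_j^{\pm1}$. By the Chinese remainder theorem, $\Lambda$ contains the indicator function of each residue sequence. So $e_\bw$ and $\epsilon_\bw$, formed with $\hq$ in place of $q$, lie in $\sH$.

For a class $C$ define $z_C(t):=z_{t_C}$ for $t\in\Omega$, and put $p_C(z):=\prod_{Z\in C}(z-z_Z)$. Let $\cP$ be the $R$-algebra of functions on $\Omega$ generated by the $z_C$. Then
$$\cP=\bigotimes_C\cP_C,\qquad\cP_C:=R[z_C]/(p_C(z_C)).$$
This is a local ring, free over $R$. Put
$$\Delta:=\prod_Cp_C'(z_C),\qquad\int f:=\sum_{t\in\Omega}\frac{f(t)}{\Delta(t)}.$$
By Lagrange interpolation, $\int f$ is the coefficient of $\prod_C z_C^{n_C-1}$ in $f$, for the monomial basis of $\cP$. So $(f,f')\mapsto\int ff'$ is a perfect pairing $\cP\times\cP\to R$.

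\begin{lem}\label{lattice}
$\Lambda$ is $\sH$-stable, $\Lambda[\bw]=\cP$ and $\Lambda[\bw_0]=R$.
\end{lem}

\begin{proof}
If $t$ is a tableau and $s_jt$ is not, then $t_j<t_{j+1}$ are adjacent and $\lev t_j<\lev t_{j+1}$. So $\rho(t_j,t_{j+1})=0$, and no term of \eqref{semi} need be omitted. Where the residues in positions $j,j+1$ differ, both coefficients in \eqref{semi} lie in $\Lambda$. Where they agree, $T_j$ acts by the Demazure--Lusztig operator
$$f\mapsto\hq\,s_jf+(\hq-1)X_{j+1}\frac{f-s_jf}{X_{j+1}-X_j},$$
which preserves Laurent polynomials. Hence $\Lambda$ is stable. The equality $\Lambda[\bw_0]=R$ follows, since the constant function on $t_0$ is fixed by $\epsilon_{\bw_0}$.

The same operator describes $T_j$ inside any block. So elements of $\Lambda[\bw]$ are given by Laurent polynomials symmetric in each block. The eigenvalues in a block of the second stage are of the form $z_C\hq^i$. Those in another block are a fixed set with some elements $z_C\hq^i$ removed. Therefore $\Lambda[\bw]\subseteq\cP$.

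Conversely, take the first or third stage and a sign $\eps$. Divide the product of the eigenvalues of its nodes of residue $\eps$ by the product of $\hq$ times the eigenvalues of its nodes of residue $\eps q^{-1}$. The result is $z_C^{-1}\prod_{Z\in C}z_Z$, where $C$ is the corresponding class. So $\cP\subseteq e_\bw\Lambda$. Elements of $\cP$ are $\fS_\bw$-invariant, hence fixed by $\epsilon_\bw$.
\end{proof}

For distinct ribbons $Z,Z'$ put $\rho(Z,Z'):=\prod_{\nU\in Z,\nV\in Z'}\rho(\nU,\nV)$, and write $z=z_Z$, $z'=z_{Z'}$. In the next lemma, $\sim$ means equality up to a rational function of $\hq,z,z'$ which depends only on the two sizes and is a unit in $R$.

\begin{lem}\label{pair}
If $Z,Z'$ have the same size, then $\rho(Z,Z')\sim(z'-z)^{-1}$. If $Z$ is short and $Z'$ is long, then $\rho(Z,Z')\sim\prod_{j=1}^k(z'\hq^{\ell j}-z)$.
\end{lem}

\begin{proof}
Let the sizes be $c$ and $c'$. Up to a monomial, $\rho(Z,Z')$ is a product of powers of the elements $z'\hq^i-z$. These are units unless $\ell\mid i$. Write $[n]=(1-Y^n)/(1-Y)$, and let a bar denote $Y\mapsto Y^{-1}$. The exponent of $z'\hq^{\ell j}-z$ is the coefficient of $Y^j$ in
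$$
\overline{[c]}\,[c'-1]+(\ell-2)\overline{[c-1]}\,[c'-1]+Y\overline{[c]}\,[c'-1]-\overline{[c]}\,[c']-(\ell-1)\overline{[c-1]}\,[c'-1].
$$
The first three terms come from the numerators for the pairs of levels $(0,1)$, $(i,i+1)$ with $1\le i\le\ell-2$, and $(0,\ell-1)$. The last two come from the denominators for pairs of equal level. The sum is $(Y-Y^{c'-c})/(1-Y)$. This equals $-1$ if $c'=c$, and $Y+\dots+Y^k$ if $c'=c+k+1$.
\end{proof}

For a long class $C$ of sign $\eps$ and a short class $C'$ of sign $\eps'$, put
$$E_{CC'}:=\prod_{1\le j\le k,\ \eps\zeta^j=\eps'}(z_C\hq^{\ell j}-z_{C'})\in\cP.$$
The factors with $\eps\zeta^j\ne\eps'$, which we have left out, are units. Let $E$ be the product of all $E_{CC'}$. For a set $U$ of classes, let $E_U$ be the product of those $E_{CC'}$ with $C\in U$ or $C'\in U$. Let $\cE\subseteq\End_R\cP$ be the image of $\epsilon_\bw\sH\epsilon_\bw$.

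\begin{prop}\label{operators}
\begin{enumerate}
\item Every element of $\cE$ preserves $E\cP$.
\item For $f,f'\in\cP$, the operator $\psi\mapsto Ef\int f'\psi$ is induced by an element of $\epsilon_\bw\sH\epsilon_{\bw_0}\sH\epsilon_\bw$.
\end{enumerate}
\end{prop}

\begin{proof}
For a tableau $t$ put $\omega(t):=\prod\rho(t_i,t_j)^{-1}$, over $i<j$ with $t_i,t_j$ incomparable. By \eqref{semi}, the $T_j$ and $X_j$ are self-adjoint for the form $\langle f,f'\rangle=\sum_t\omega(t)f(t)f'(t)$. Write $h\mapsto h^*$ for the adjoint on $\sH$.

By \eqref{sym}, the sum of $\omega$ over a filling $t$ of type $\bw$ is $P_\bw W(t)$. Here $W(t)=\prod\rho(\nU,\nV)^{-1}$, over ordered pairs of incomparable nodes such that the block of $\nU$ is not later than that of $\nV$. The same holds for $\bw_0$. Pairs inside one ribbon contribute equally to $W(t)$ for all $t\in\Omega\cup\{t_0\}$. An ordered pair $(Z,Z')$ of ribbons contributes $\rho(Z,Z')^{-1}$ if the stage of $Z$ is not later than that of $Z'$, and $1$ otherwise. For equal stages this uses that $\rho(\nU,\nV)=1$ when $\lev\nU>\lev\nV$. Hence, for $t\in\Omega$,
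$$W(t)/W(t_0)=G(t)/G'(t).$$
Here $G(t)$ is the product of $\rho(Z,Z')$ over ribbons of equal size with $Z$ in a later stage than $Z'$. The factor $G'(t)$ is the product of $\rho(Z,Z')$ over chosen short $Z$ and chosen long $Z'$.

Lemma \ref{pair} gives $G=\eta/\Delta$ and $G'=\eta'E$ with units $\eta,\eta'$ of $\cP$. Indeed, a product over the unchosen ribbons of a class is the product over the whole class divided by the factor at $z_C$. So the unit factors of Lemma \ref{pair} multiply to units of $\cP$.

Normalize the forms on $V[\bw]$ and $V[\bw_0]$ by dividing by $P_\bw W(t_0)$ and $P_{\bw_0}W(t_0)$. They become
\begin{equation}\label{forms}
(f,f')=\int\frac{\eta ff'}{\eta'E}\quad\text{on }V[\bw],\qquad(f,f')=ff'\quad\text{on }V[\bw_0].
\end{equation}
Let $\bw',\bw''\in\{\bw,\bw_0\}$. Since $\sigma_{\bw'}$ acts on $V[\bw']$ as $P_{\bw'}$, the adjoint of $\sigma_{\bw''}e_{\bw''}h:V[\bw']\to V[\bw'']$ for these forms is $\sigma_{\bw'}e_{\bw'}h^*$. As $\epsilon_\bw\sH=\sigma_\bw e_\bw\sH$, the algebra $\cE$ is closed under adjoints. It therefore preserves the dual lattice of $\cP$, which is $E\cP$. This proves (1).

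For (2) we construct an element of $\epsilon_{\bw_0}\sH\epsilon_\bw$. Where positions $j,j+1$ have different levels, the operator $f(t)\mapsto\rho(t_j,t_{j+1})f(s_jt)$ lies in $\sH$, by \eqref{semi}. Consider the permutation which carries the sequence of levels of $\bw$ to that of $\bw_0$ and keeps equal levels in order. Composing these operators along a reduced expression gives $\phi\in\sH$. It moves each tableau by this permutation and multiplies by $\prod\rho(\nU,\nV)$. The product is over the pairs for which $\nU$ is moved from after $\nV$ to before $\nV$.

Cut each block of $\bw_0$ in two, according to the stage of $\bw$ from which its positions came. Let $g$ be the analogue of $g_\bw$ for these finer blocks, and put $\alpha:=\sigma_{\bw_0}e_{\bw_0}g\phi$. By \eqref{sym}, $\sigma_{\bw_0}$ sums a function over the tableaux $y$ in $t_0$, with weights $\prod\rho(y_j,y_i)$ over $i<j$ in a common block. The tableaux coming from a given $t\in\Omega$ form one orbit of the finer Young subgroup. On this orbit, $g$ and the weights inside the finer blocks sum to $\Sym(g)=1$.

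The remaining factors of $\alpha$ are constant on the orbit. Two ribbons $Z,Z'$ of equal size, with $Z$ in a later stage of $t$, contribute $\rho(Z,Z')$: the pairs with $\lev\nU<\lev\nV$ come from $\phi$, and those of equal level come from $\sigma_{\bw_0}$. A chosen long and a chosen short ribbon contribute only factors with $\lev\nU>\lev\nV$, which are $1$. Thus
$$\alpha(\psi)=\sum_{t\in\Omega}G(t)\psi(t)=\int\eta\psi.$$
By \eqref{forms}, the adjoint of $\alpha$ sends $1$ to $\eta'E$. Composing the two maps, and multiplying on both sides by elements of $\cP$, gives (2).
\end{proof}

Part (1) is a strong restriction, because the $z_Z$ are independent. For a set $U$ of classes, let $\End_U$ consist of those elements of $\End_R\cP$ which commute with $z_C$ for all $C\notin U$.

\begin{lem}\label{structure}
If $\Phi\in\End_R\cP$ preserves $E\cP$, then $\Phi\in\sum_UE_U\End_U$.
\end{lem}

\begin{proof}
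By the perfect pairing, the endomorphisms of $\cP_C$ are the operators with matrix $\varphi(z_Z,z_{Z'})/p_C'(z_{Z'})$, where $\varphi\in\cP_C\otimes\cP_C$. The multiplication operators correspond to the ideal generated by $(p_C(z)-p_C(z'))/(z-z')$. The quotient $\cQ_C$ by this ideal is $R$-free. It is the ring of polynomial functions on pairs of distinct ribbons in $C$. Choosing splittings, we get
$$\End_R\cP=\bigoplus_U\cQ_U,\qquad\cQ_U:=\bigotimes_{C\in U}\cQ_C\otimes\bigotimes_{C\notin U}\cP_C,\qquad\End_U=\bigoplus_{U'\subseteq U}\cQ_{U'}.$$
Here $\cQ_U$ is the ring of polynomial functions on the set $\Omega_U$ of pairs $(t,t')$ which differ exactly in the classes of $U$.

Let $U$ be maximal such that the $U$-component $\varphi$ of $\Phi$ is nonzero. On $\Omega_U$ the matrix of $\Phi$ is $\varphi(t,t')/\prod_{C\in U}p_C'(z_C(t'))$. Since $E^{-1}\Phi E\in\End_R\cP$, the denominators of its entries involve only differences $z_Z-z_{Z'}$ within a class. Now $E_U(t)$ is a product of distinct primes $z_Z\hq^{\ell j}-z_{Z'}$, with $Z$ long and $Z'$ short. For $(t,t')\in\Omega_U$ none of these divides $E(t')$, since $Z$ and $Z'$ are not both chosen in $t'$. Hence $E_U(t)$ divides $\varphi(t,t')$ in $R$.

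Consider the coordinates of the function $\varphi/E_U$ in an $R$-basis of $\cQ_U$. By interpolation, their denominators divide a product of differences $z_Z-z_{Z'}$ within classes. By the Cayley--Hamilton theorem, they also divide the product of the values of $E_U$. These two products are coprime, so $\varphi/E_U\in\cQ_U$.

Choose $\Phi_U\in\End_U$ with $U$-component $\varphi/E_U$. The operator $E_U\Phi_U$ lies in $\End_U$ and has $U$-component $\varphi$. It preserves $E\cP$, because $\Phi_U$ commutes with $E/E_U$. Subtract it from $\Phi$ and continue by induction.
\end{proof}

\section{The three decomposition numbers}

\begin{dfn}
A triple of positive integers $(r,s,k)$ is \emph{admissible} if $k\ge\max(r,s,2)$ and $\lfloor3k/2\rfloor\ge r+s-1$.
\end{dfn}

\begin{prop}\label{local}
Let $(r,s,k)$ be admissible, and let $\kappa,\bw,b^\circ$ be as in Section 4. With $\sA,\sB$ as in \eqref{algebras},
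$$\bd(\kappa,b^\circ)=\bigl(\dim\sA,\ \dim\sB,\ |\dim\sB^+-\dim\sB^-|\bigr).$$
Apart from the copies of $L_{b^\circ}$, the module $S_\kappa$ has at most one composition factor $L$, counted with multiplicity, with $L[\bw]\ne0$.
\end{prop}

\begin{proof}
The specialization of $\Lambda$ along $R\to\cO$ is a $\tau$-stable lattice in $V_\kappa$, and we use it to define $S_\kappa$. By Lemma \ref{lattice}, $\bar\cP:=\cP/\mathfrak m\cP$ maps onto $S_\kappa[\bw]$. Both have dimension $|\Omega|$, so $S_\kappa[\bw]=\bar\cP$. Applying $\epsilon_\bw$ identifies the composition factors $L$ of $S_\kappa$ satisfying $L[\bw]\neq0$ with the composition factors of the $\cE$-module $\bar\cP$. This is compatible with $\tau$.

For a class $C$ of sign $\eps$, use the coordinate $\eps z_C-1$ if $C$ is long and $1-\eps z_C$ if $C$ is short. Call these $x,y$ for $\eps=1$, and $x',y'$ for $\eps=-1$. In $\bar\cP$ they satisfy exactly the monomial relations in \eqref{algebras}. Each factor of $E$ becomes, up to sign, the sum of the two coordinates involved. If $m=2$, the two signs agree for even $j$ and differ for odd $j$. Hence
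$$\bar\cP/E\bar\cP=\sA\quad(m=1),\qquad\bar\cP/E\bar\cP=\sB\quad(m=2).$$
For $m=2$, the map $\tau$ is the ring automorphism $x\leftrightarrow x'$, $y\leftrightarrow y'$.

We first treat the submodule $E\bar\cP$. The pairing $\int$ remains perfect on $\bar\cP$. So the operators of Proposition \ref{operators}(2) carry any nonzero vector of $E\bar\cP$ to every vector of $E\bar\cP$. Thus $E\bar\cP$ is zero or simple. These operators vanish on $L_{b^\circ}[\bw]$, because $L_{b^\circ}[\bw_0]=0$. So $E\bar\cP$ is not isomorphic to $L_{b^\circ}[\bw]$.

Next we treat the quotient. By Proposition \ref{operators}(1) and Lemma \ref{structure}, each $\Phi\in\cE$ is a sum $\sum_UE_U\Phi_U$ with $\Phi_U\in\End_U$. Every term preserves $E\cP$. If $E_U=E$, the term acts as zero on $\bar\cP/E\bar\cP$. Apart from $U=\emptyset$, this leaves only $m=2$ with $U$ a single class, or with $U$ consisting of one long and one short class.

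Grade $\bar\cP$ by degree in the coordinates. Then $\Phi_U$ lowers degrees by at most $\sum_{C\in U}(n_C-1)$. In the first case, $E_U$ has degree $k>n_C-1$. In the second, it has degree at least $2k-k_1=\lfloor3k/2\rfloor>r+s-2$. So in both cases $E_U\Phi_U$ strictly raises degrees. Finally $\Phi_\emptyset$ is multiplication by an element of $\cP$. It follows that $\Phi$ preserves the degree filtration of $\bar\cP/E\bar\cP$, and acts on every graded piece by the constant term of $\Phi_\emptyset$. Thus all composition factors of the quotient are isomorphic and one-dimensional.

By Lemma \ref{special}, $L_{b^\circ}[\bw]$ occurs in $\bar\cP$. It does not occur in $E\bar\cP$, so it is the composition factor of the quotient. Its multiplicity is therefore $\dim\sA$ or $\dim\sB$. When $m=2$, the two $\tau$-structures on $L_{b^\circ}$ are distinguished by the sign of $\tau$ on the line $L_{b^\circ}[\bw]$. So they occur $\dim\sB^+$ and $\dim\sB^-$ times.
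\end{proof}

To pass to partitions, let $(r_j,s_j,k_j)$ be admissible triples for $1\le j\le h$. Put $a_1=1$ and $a_{j+1}=a_j+k_j+2$. To a size $c$ attach the sequence $(1,\ell,\dots,\ell)$ of length $c$. For $j=h,\dots,1$, write down $s_j$ such sequences of size $a_j+k_j+1$, followed by $r_j$ of size $a_j$. Append zeros to obtain a sequence $(\beta_1,\dots,\beta_M)$ with $M\equiv1\pmod\ell$. Define
\begin{equation}\label{lambda}
\nu_i:=(\ell-1)(M-i),\qquad\lam_i:=\nu_i+\beta_i\qquad(1\le i\le M).
\end{equation}
Then $\lam$ is a partition. The first node of each nonempty row of $\lam/\nu$ has level $0$, and $\lam/\nu$ is a disjoint union of ribbons of the listed sizes.

\begin{thm}\label{main}
Let $(r_j,s_j,k_j)$, $1\le j\le h$, be admissible triples, and let $\lam$ be given by \eqref{lambda}. Put $\sA=\bigotimes_j\sA(r_j,s_j,k_j)$ and $\sB=\bigotimes_j\sB(r_j,s_j,k_j)$, the latter with the diagonal involution. There is an $\ell$-restricted partition $\mu$, independent of $F$ and $\xi$, such that
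\begin{gather*}
[S^\lam:D^\mu]=\dim\sA,\qquad[S^{(\lam,\lam)}:D^{\iota(\mu)}]=\dim\sB,\\
\bigl\{[S_+^{(\lam,\lam)}:D_+^{\iota(\mu)}],\ [S_+^{(\lam,\lam)}:D_-^{\iota(\mu)}]\bigr\}=\{\dim\sB^+,\ \dim\sB^-\}.
\end{gather*}
\end{thm}

\begin{proof}
By Lemma \ref{ideals}, the functional $\theta_{a_{j+1}-1/2}$ separates the ribbons of the first $j$ triples from the others. So Proposition \ref{local} and Corollary \ref{product} give an element $b''$ with
$$\bd(\lam/\nu,b'')=(\dim\sA,\ \dim\sB,\ |\dim\sB^+-\dim\sB^-|).$$

It remains to attach $\nu$. Put $\theta(J):=\ell(M-1)\bigl(n_{\ell-1}(J)-n_0(J)\bigr)-|J|$. For $c\in\Z$ put
$$\vartheta(c):=\begin{cases}\tfrac12-M-c+\ell(M-1),&\text{if }c\equiv-1\pmod\ell,\\ \tfrac12-M-c,&\text{otherwise.}\end{cases}$$
A node on diagonal $c$ contributes $\vartheta(c)-\vartheta(c-1)$ to $\theta$. So $\theta(\pi)=\sum_{i\ge1}\bigl(\vartheta(\pi_i-i)-\vartheta(-i)\bigr)$ for every partition $\pi$. The function $\vartheta$ is positive on $\{\nu_i-i\mid i\ge1\}$ and negative elsewhere. Hence, among all partitions, $\theta$ attains its maximum only at $\nu$.

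In particular $\nu$ is the only partition, and $(\nu,\nu)$ the only bipartition, with its multiset of residues. Decomposition matrices are unitriangular \cite{DJM}. So $S^\nu$ and $S^{(\nu,\nu)}$ are simple, and they are the only simple modules of their algebras with these residues. Thus they are $D^\nu$ and $D^{\iota(\nu)}$, and $\bd(\nu,\nu)=(1,1,1)$.

Corollary \ref{product} now gives $b$ with $\bd(\lam,b)=\bd(\lam/\nu,b'')$. For $m=1$, $L_b$ is a composition factor of $S^\lam$, so $b$ corresponds to an $\ell$-restricted partition $\mu$. By Proposition \ref{cut}, $b$ does not depend on $F$ or $\xi$.
\end{proof}

\section{The Independence Theorem}

By Theorem \ref{main}, any product of triples $(\dim\sA,\dim\sB,|\dim\sB^+-\dim\sB^-|)$ attached to admissible $(r,s,k)$ is of the form $\bd(\lam,\mu)$. We need only the simplest of these triples. Put
\begin{align*}
\bt_0(N)&:=(N,\,N^2,\,N),&\bt_1(N)&:=(N-1,\,N^2-1,\,N-1),\\
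\bt_2(N)&:=(N,\,N^2-1,\,N-1),&\bt_3(N)&:=(N-1,\,N^2,\,N).
\end{align*}
For $(r,s,k)=(N,1,N+1)$ the last relations in \eqref{algebras} are redundant. So $\bt_0(N)$ occurs for all $N\geq1$.

\begin{lem}\label{top}
Let $r,s\ge2$, $k=r+s-2$ and $N=rs$. Put
$$c_A:=\sum_i\binom{k_0}i\binom{k_1}{s-1-i}=\binom k{s-1},\qquad c_B:=\sum_i\binom{k_0}i^2\binom{k_1}{s-1-i}^2.$$
Then $(r,s,k)$ is admissible. Its triple is $\bt_1(N)$ if $c_Ac_B\ne0$ in $F$. It is $\bt_2(N)$ if $c_A=0\ne c_B$ in $F$, and $\bt_3(N)$ if $c_B=0\ne c_A$ in $F$.
\end{lem}

\begin{proof}
Admissibility is clear. Without the last relations in \eqref{algebras}, the dimensions are $N$ and $N^2$, and $\dim\sB^+-\dim\sB^-=N$. The last relations have top degree. Expanding them gives $c_Ax^{s-1}y^{r-1}$ and $c_B(xx')^{s-1}(yy')^{r-1}$. The latter monomial is fixed by the involution.
\end{proof}

\begin{thm}[Independence Theorem]\label{indep}
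Let $\ell>1$, and suppose that $\cha F=p>0$. As $(\lam,\mu)$ varies, with $\ell$ and $F$ fixed, the following hold.
\begin{enumerate}
\item For every $h$ there are $h$ pairs $(\lam,\mu)$ with the same $d_A$, the same $d_B$, and pairwise different $\delta$. In particular $\{d_+,d_-\}$ is not a function of $d_A$ and $d_B$.
\item No nonzero complex polynomial in three variables vanishes on all the triples $(d_A,d_B,d_+)$, however the labels $\pm$ are chosen.
\item The ratios $\delta/d_A$ are dense in the positive real numbers. Also, $d_A$ and $d_B$ may have different parity.
\end{enumerate}
\end{thm}

\begin{proof}
Recall that $p$ is odd. Take $s=2$ and $r=k$ in Lemma \ref{top}. Then $N=2k$, $c_A=k$ and $c_B=k_0^2+k_1^2$. So $c_B=k^2/2$ for even $k$, and $c_B=(k^2+1)/2$ for odd $k$. Therefore $\bt_1(2k)$ occurs when $k$ is even and prime to $p$, and $\bt_2(2k)$ occurs when $k$ is an odd multiple of $p$.

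(1) Put $N=2p$. Taking $k=p,\ 3p,\ 3p-1,\ 3p+1$, we see that both
$$\bt:=\bt_2(N)\,\bt_1(3N-2)\,\bt_0(3N+1)\quad\text{and}\quad\bt':=\bt_2(3N)\,\bt_1(3N+2)\,\bt_0(N-1)$$
occur. In both of them
$$d_A=3N(N-1)(3N+1),\qquad d_B=3(N-1)^2(N+1)(3N-1)(3N+1)^2.$$
Their third entries are $(N-1)(3N+1)(3N-3)$ and $(N-1)(3N+1)(3N-1)$. Now take the $h$ triples $\bt^i\bt'^{\,h-i}$ for $1\le i\le h$.

(2) The Zariski closure in $(\mathbb C^\times)^3$ of the monoid generated by the triples above is a closed subgroup. If it is proper, some nontrivial character $d_A^{\,i}d_B^{\,j}\delta^{\,l}$ is trivial on it. Evaluating at $\bt_0(2)$ gives $i+2j+l=0$. Evaluating at $\bt_1(4)=(3,15,3)$ gives $j=0$, so $l=-i$. Evaluating at $\bt_2(2p)$ then gives $i=0$. Hence the triples $\bd(\lam,\mu)$ are Zariski dense. A relation $f(d_A,d_B,d_+)=0$ would give
$$f\bigl(d_A,d_B,\tfrac12(d_B+\delta)\bigr)\,f\bigl(d_A,d_B,\tfrac12(d_B-\delta)\bigr)=0,$$
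which forces $f=0$.

(3) In $\bt_2(2p)$ the first two entries have different parity. The triples $\bt_2(N)$ give ratios $1-1/N$ with $N$ arbitrarily large. By taking products, it suffices to find one ratio greater than $1$, and so it suffices to find one triple $\bt_3(N)$.

For $p\ge5$, take $k=2p-3$ and $s=(p-1)/2$ in Lemma \ref{top}. Modulo $p$ we have $\binom{p-1}i\equiv\pm1$ and $\binom{p-2}i\equiv\pm(i+1)$ for $i<s$. Hence
$$c_A\equiv\binom{p-3}{s-1}\not\equiv0,\qquad c_B\equiv1^2+\dots+s^2=\frac{s(s+1)p}6\equiv0.$$
For $p=3$, take $k=15$ and $s=4$. Then $c_A=455$ and $c_B=71001=3\cdot23667$.
\end{proof}

In particular, in every positive characteristic the bases $\{\chi_b\}$ for $m=1$ and $m=2$ are different, even up to signs. So the crystal isomorphism of \cite{LH} does not lift to an equality between simple characters and twisted simple characters.

\begin{exmp}
Let $\ell=2$ and $(r,s,k)=(3,2,3)$. Then $c_A=3$, $c_B=5$, and we may take
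$$\lam=(13,13,12,11,10,8,8,7,6,5,3,2,1)\vdash99.$$
The numbers $(d_A;d_B;d_+,d_-)$ are $(6;35;20,15)$ in characteristic $3$ and $(5;36;21,15)$ in characteristic $5$. In all other characteristics different from $2$ they are $(5;35;20,15)$. Thus the prime $3$ changes only the type $A$ number, and the prime $5$ changes only the numbers of types $B$ and $D$.
\end{exmp}

\begin{exmp}\label{large}
Let $\ell=2$ and $(r,s,k)=(33,4,35)$. With $M=181$ we get $|\lam|=16615$. Here $c_A=6545$ and $c_B=17^2\cdot48049$, and $48049$ is prime. In characteristic $48049$ we have $\bd(\lam,\mu)=(131,\,132^2,\,132)$. So \eqref{fold} fails for $D_{33230}$, in a characteristic which does not divide the order of the Weyl group.
\end{exmp}

The last result concerns the graded decomposition numbers of Brundan and Kleshchev \cite{BK}. We use their theorem on adjustment matrices \cite[\S5]{BK}. It says that the graded decomposition matrix over $F$ is the one over $\mathbb C$ times a unitriangular matrix. The entries of this matrix are bar-invariant Laurent polynomials with nonnegative coefficients. They express the graded characters of the complex simple modules through those over $F$.

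\begin{cor}\label{graded}
Suppose that $\ell$ is prime to $55$. There is a single pair $(\lam,\mu)$ with the following property. Its graded decomposition numbers of type $A$ in characteristics $5$ and $11$ are equal, and so are those of type $B$. However,
$$\{d_+,d_-\}=\{74,65\}\ \text{ in characteristic }5,\qquad\{d_+,d_-\}=\{75,64\}\ \text{ in characteristic }11.$$
\end{cor}

\begin{proof}
Take $(r,s,k)=(4,3,4)$ in Theorem \ref{main}, and let $\cha F\in\{0,5,11\}$. Modulo the monomial relations, $(x+y)^4=4xy^3+6x^2y^2$. This generates an ideal of dimension $2$, so $d_A=10$.

Modulo the monomial relations alone, $F[x,x',y,y']$ has top degree $10$, and its even and odd parts have dimensions $78$ and $66$. The remaining relation $E$ is nonzero of degree $8$. The ideal it generates is therefore one-dimensional and even in each of the degrees $8$ and $10$. In degree $9$ it is governed by the form on linear polynomials which sends $(f,f')$ to the coefficient of $(xx')^2(yy')^3$ in $Eff'$. The Gram matrix of this form in the basis $x,x',y,y'$ is
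$$\begin{pmatrix}4&8&10&10\\8&4&10&10\\10&10&8&18\\10&10&18&8\end{pmatrix}.$$
Up to a factor $2$, its even and odd parts are
$$\begin{pmatrix}12&20\\20&26\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-4&0\\0&-10\end{pmatrix},$$
with determinants $-88$ and $40$. So $(\dim\sB^+,\dim\sB^-)$ is $(74,64)$, $(74,65)$ and $(75,64)$ in characteristics $0$, $5$ and $11$.

Since $d_A$ is the same in all three cases, so is its graded version. For type $B$, choose a word $\bw'$ with $\chi_\nu(\bw')\neq0$. Then $D^{\iota(\mu)}[\bw'\bw]\ne0$. Any complex simple module whose reduction contains $D^{\iota(\mu)}$ has the same property. By Proposition \ref{local} and Lemma \ref{extremal}, the complex module $S^{(\lam,\lam)}$ has at most one such composition factor $D'$ besides the copies of $D^{\iota(\mu)}$, and $D'$ has multiplicity one.

In both positive characteristics $d_B$ exceeds its complex value by $1$. So the adjustment entry at $(D',D^{\iota(\mu)})$ has coefficient sum $1$. Being bar-invariant, it equals $1$. In both characteristics, the graded number is therefore the sum of the complex graded multiplicities of $D^{\iota(\mu)}$ and $D'$ in $S^{(\lam,\lam)}$.
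\end{proof}

We end with a remark on the scope of these results. Theorem \ref{indep} excludes relations between single entries of the three decomposition matrices. A relation between whole matrices does hold in every characteristic: by \eqref{coords} and Lemma \ref{triangular}, the matrix $(d_+-d_-)$, with suitable labels, is the matrix $(d_A)$ times a triangular matrix. What we have shown is that this triangular matrix is nontrivial in every positive characteristic, for every $\ell>1$. We have not determined it in general. Nothing above contradicts \eqref{fold} in characteristic zero, and we have not studied that case beyond the family of Theorem \ref{main}.

\end{document}
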